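# A SHORT PROOF OF THE CLASSIFICATION OF SMOOTH CONGRUENCES WITH A FUNDAMENTAL CURVE

Claude

*Autonomous unpublished manuscript*

**Abstract:** We reprove the theorem of Arrondo, Bertolini and Turrini on smooth $(n-1)$-dimensional families of lines in $\mathbf P^n$ meeting a fixed curve. The adjunction formula on a surface replaces the Chern class computations, and one lemma on traces of differentials replaces the case analysis. Unless the curve is a line, the family need only be normal.

## Introduction.

Smooth congruences with a fundamental curve $C$ were classified in $\mathbf P^3$ by Arrondo and Gross [A-G], after work of Gross [G2], and in every $\mathbf P^n$ by Arrondo, Bertolini and Turrini [A-B-T]. The survey [M-T] describes these results. I know of no later proof.

The argument of [A-B-T] has two halves. The first lifts the congruence to a projective bundle over $C$ and computes the top Chern class of its normal bundle in the Grassmannian. This gives a numerical relation which forces $C$ to be plane. The second half shows that the cones of lines with vertex on $C$ have degree $e\le3$, and treats the three values separately. It uses the uniqueness of the $g^2_d$ on a plane curve, Castelnuovo's bound in spaces of hypersurfaces, and determinantal loci of cones. Several steps, and the whole case of bisecants, are referred to [A-G] and [G2].

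From these papers we keep the lifting, the argument for the smoothness of $C$, and the deduction of planarity from the numerical relation. All three are proved below. There are two new steps.

* The numerical relation follows from the fact that a certain curve in $C\times C$ embeds in the symmetric square of $C$ (Lemma 5). The computation does not involve $n$.
* The second half is replaced by Lemma 6, a statement about two plane curves which gives $\deg C\le3$ for all $e$ at once.

The tools for these steps, correspondences on a curve and traces of differentials, are classical. Traces are applied to a different problem involving congruences in [B-C-D].

Section 1 treats the case of a line. It is a condensed form of the proof in [A-B-T], which comes from [G1] and extends a result of Roth [R]. Section 2 proves the main theorem. Section 3 shows by a single construction that the cases with $C$ a conic or a plane cubic occur for every $n$.

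## §0. Notations and standard facts.

We work over $\mathbf C$, with $n\ge3$. Let $G$ be the Grassmannian of lines in $\mathbf P^n$, in its Plücker embedding. The *star* of a point is the $\mathbf P^{n-1}\subset G$ of lines through it.

A *congruence* is an integral subvariety $Y\subset G$ of dimension $n-1$. An integral curve $C\subset\mathbf P^n$ is *fundamental* if it meets every line of $Y$. We write:

* $a$ for the number of lines of $Y$ through a general point;
* $b$ for the number lying in a general hyperplane and meeting a general line of that hyperplane;
* $d$ and $g$ for the degree and geometric genus of $C$;
* $e$ for the degree of the cone swept out by the $(n-2)$-dimensional family of lines of $Y$ through a general point of $C$.

The pair $(a,b)$ is the *bidegree*.

As in [A-B-T], we assume that $Y$ is not a star. One further convention is needed, although it is not stated there. The lines of a plane in $\mathbf P^3$ form a congruence for which every curve of that plane is fundamental. For this congruence we take $C$ to be a line.

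Besides adjunction, Hurwitz's formula and the Bertini–Kleiman theorems, we use four textbook facts.

**(A) Zariski's main theorem.** A birational morphism with finite fibres from a variety to a normal variety is an open immersion.

**(B) Trisecant lemma** ([A-C-G-H], III §1). A general bisecant of an integral non-plane curve meets it in only two points.

**(C) Castelnuovo's bound** ([H], IV.6.4, after a general projection to $\mathbf P^3$). A smooth non-plane curve has $d\ge3$ and $4g\le(d-2)^2$.

**(D) Trace.** Let $\varphi:W\to C$ be a nonconstant morphism from an integral projective curve to a smooth one, and let $\omega_W$ be the dualizing sheaf. Summation over the fibres of $\varphi$ defines a surjection
$$\operatorname{Tr}:H^0(\omega_W)\to H^0(\omega_C).$$

Since $W$ may be singular, we recall the reason (see [S], Chapters II and IV). A section of $\omega_W$ is a rational differential $\theta$ on the normalization such that, for all $w\in W$ and $h\in\mathcal O_{W,w}$, the residues of $h\theta$ over $w$ add up to zero. For $h\in\mathcal O_{C,p}$, the residue of $h\operatorname{Tr}\theta$ at $p$ is the sum of the residues of $(\varphi^*h)\theta$ over $p$, so it vanishes. Hence $\operatorname{Tr}\theta$ is regular. Surjectivity follows from $\operatorname{Tr}\varphi^*\eta=(\deg\varphi)\,\eta$.

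## §1. Congruences with a fundamental line.

**Theorem 1.** *Let $Y$ be a smooth congruence contained in the variety $\Sigma$ of lines meeting a line $\Lambda$. Let $P$ be the star of a point of $\Lambda$. Let $Q$ be the $(n-1)$-fold, of degree $n-2$, formed by the lines of $\Sigma$ in a hyperplane containing $\Lambda$. Then one of the following holds:*

*(j) $b=a$, and $Y$ is cut on $\Sigma$ by a hypersurface of degree $a$;*

*(jj) $b=a-1$, and $Y+Q$ is cut on $\Sigma$ by a hypersurface of degree $a$;*

*(jjj) $n=3$, $a=b-1$, and $Y+P$ is cut on $\Sigma$ by a hypersurface of degree $b$.*

(In the arXiv version of [A-B-T] the degree in (jj) is misprinted as $a+1$. The proof there gives $b+1=a$.)

*Proof:* The variety $\Sigma$ is the cone with vertex $[\Lambda]$ over the Segre variety $B=\mathbf P^1\times\mathbf P^{n-2}$, so it is projectively normal. The divisors $P$ and $Q$ are the cones over $\{\mathrm{pt}\}\times\mathbf P^{n-2}$ and $\mathbf P^1\times\mathbf P^{n-3}$. They have bidegrees $(1,0)$ and $(0,1)$, and $P+Q$ is a hyperplane section $H$.

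The blow-up of the vertex is a $\mathbf P^1$-bundle over $B$, and the exceptional divisor is a section on which $H$ is trivial. Write the class of the strict transform of $Y$ as $kH$ plus the pull-back of $\mathcal O_B(r,s)$. Then $Y\sim kH+rP+sQ$, so $(a,b)=(k+r,k+s)$.

The strict transform cuts on the exceptional divisor the projectivized tangent cone of $Y$ at $[\Lambda]$. This is an effective, possibly zero, divisor of type $(r,s)$. Hence $r,s\ge0$, and the multiplicity of $Y$ at $[\Lambda]$ is $r+(n-2)s$. By smoothness this is at most $1$. So $(r,s)$ is $(0,0)$, or $(1,0)$, or $(0,1)$ with $n=3$. Accordingly $Y\sim aH$, or $Y+Q\sim aH$, or $Y+P\sim bH$. Projective normality provides the hypersurface. ∎

## §2. Congruences with an arbitrary fundamental curve.

**Theorem 2.** *Let $Y$ be a smooth congruence with fundamental curve $C$. Then one of the following holds:*

*(i) $n=3$, $C$ is a twisted cubic or an elliptic quartic, and $Y$ is its surface of bisecants;*

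*(ii) $C$ is a line, so that Theorem 1 applies;*

*(iii) $Y$ is a scroll ($e=1$), and either $C$ is a smooth conic and $(a,b)=(1,2)$ or $(2,2)$, or $C$ is a smooth plane cubic and $(a,b)=(3,3)$;*

*(iv) $e=2$, $C$ is a smooth plane cubic and $(a,b)=(3,6)$.*

For the rest of the section we assume $d\ge2$. We use only that $Y$ is normal.

Let $\nu:\tilde C\to C$ be the normalization. Let $U\subset\tilde C^{(2)}$ be the open set of divisors of degree two which $\nu$ embeds in $\mathbf P^n$. Taking the line spanned gives a morphism $\gamma:U\to G$ with finite fibres. The closure of its image is the irreducible *surface of bisecants*.

**Lemma 3.** *If $Y$ is the surface of bisecants, then (i) holds.*

*Proof:* Here $n=3$, and $C$ is not plane by the convention of §0. By (B) the map $\gamma:U\to Y$ is birational, so by (A) it is an open immersion.

Fix a smooth point $p$ of $C$. All the divisors $p+q$, for $q\in\tilde C$, lie in $U$. So the projection from $p$, which is the map $q\mapsto\gamma(p+q)$, embeds $\tilde C$ as a plane curve of degree $d-1$. Away from $p$ this embedding factors through $\nu$, so $C$ is smooth. Moreover $2g=(d-2)(d-3)$, and (C) leaves only $(d,g)=(3,0)$ and $(4,1)$. ∎

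From now on $Y$ is not the surface of bisecants. Consider
$$X=\{(p,\ell)\in\tilde C\times G:\ \nu(p)\in\ell\},$$
with its projections $\rho:X\to\tilde C$ and $\pi:X\to G$. The first is a $\mathbf P^{n-1}$-bundle. The second is finite, because $C$ is not a line. Numerical classes of divisors on $X$ are generated by a fibre $f$ of $\rho$ and the ample class $t=\pi^*\mathcal O_G(1)$.

**Lemma 4.** *There is a prime divisor $Z\subset X$ which $\pi$ maps isomorphically onto $Y$. We have $e\ge1$, $b=de$ and $Z\equiv et+(a-b)f$. The curve $C$ is smooth.*

*Proof:* A general line of $Y$ is not a bisecant. It also misses the singular points of $C$, since $Y$ is not a star. So it has exactly one preimage in $X$. Hence a unique component $Z$ of $\pi^{-1}(Y)_{\rm red}$ dominates $Y$. The map $Z\to Y$ is finite and birational, and so is an isomorphism by (A).

Since $Y$ is not a star, $Z$ is not a fibre of $\rho$. Its general fibre over $\tilde C$ is therefore a hypersurface, namely the family defining $e$. Thus $e\ge1$ and $Z\equiv et+cf$ for some integer $c$.

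The preimage in $X$ of a general star is a section of $\rho$ on which $t$ has degree $d$. The preimage of a general Schubert variety of the kind defining $b$ consists of $d$ lines in fibres of $\rho$. The projection formula gives $a=de+c$ and $b=de$.

Suppose that $C$ is singular. Then $\nu$ maps some subscheme $T$ of length two to a reduced point $x$. So $\rho^{-1}(T)=T\times\mathbf P^{n-1}$, and $\pi$ projects it onto the second factor, the star of $x$. The equation of $Z$ there is $u_1F_1+u_2F_2$, where $u_1,u_2$ is a basis of $H^0(\mathcal O_T)$ and $F_1,F_2$ are forms of degree $e$. As $n-1\ge2$, these forms have a common zero $\ell$. Then $T\times\{\ell\}$ lies in $Z$ and is contracted by $\pi$, a contradiction. ∎

We thus have a morphism
$$\varphi=\rho\circ(\pi|_Z)^{-1}:Y\to C,\qquad\text{with }\varphi(\ell)\in\ell\text{ for all }\ell\in Y.$$

**Lemma 5.** *The curve $C$ is plane, and*
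$$(a-e)(a-e-1)+(b-e)(b-e-1)=2g\,e(e+1).\tag{1}$$

*Proof:* Let $\sigma:C\times C\to S=C^{(2)}$ be the quotient map. As $C$ is smooth, $\gamma$ is defined on all of $S$. Put
$$j:C\times C\to X,\qquad j(p,q)=(p,\gamma(p+q)).$$
For $p\ne q$, the points $j(p,q)$ and $j(q,p)$ are distinct and have the same image in $G$, so they do not both lie in $Z$. Therefore $\Gamma=j^*Z$ is an effective divisor.

Let $f_1,f_2$ be fibres of the two projections of $C\times C$, and let $\Delta$ be the diagonal. The Plücker coordinates of $p\wedge q$ cut out $\Delta$ as a scheme, so $j^*t\equiv d(f_1+f_2)-\Delta$. Also $j^*f\equiv f_1$. By Lemma 4, the classes of $\Gamma$ and of its transpose $\Gamma'$ are
$$\Gamma\equiv af_1+bf_2-e\Delta,\qquad \Gamma'\equiv bf_1+af_2-e\Delta .$$

We claim that $\sigma$ embeds the scheme $\Gamma$ in $S$. The map $(\mathrm{pr}_1,\sigma):C\times C\to C\times S$ is a closed embedding, with image the universal divisor. Since $j$ maps $\Gamma$ into $Z$, we have $\mathrm{pr}_1=\varphi\circ\gamma\circ\sigma$ on $\Gamma$. So the restriction of that embedding to $\Gamma$ factors through $\sigma:\Gamma\to\gamma^{-1}(Y)$, and the claim follows.

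Thus $\Gamma$ is isomorphic to the divisor $\bar\Gamma=\sigma_*\Gamma$, and the two have the same arithmetic genus. We have $\sigma^*\bar\Gamma=\Gamma+\Gamma'$ and $\sigma^*K_S=K-\Delta$, where $K=K_{C\times C}$. Adjunction on both surfaces gives
$$\Gamma\cdot(\Gamma+K)=\bar\Gamma\cdot(\bar\Gamma+K_S)=\Gamma\cdot(\Gamma+\Gamma'+K-\Delta).$$
Since $\Delta^2=2-2g$, we get
$$0=\Gamma\cdot(\Gamma'-\Delta)=a^2+b^2-(2e+1)(a+b)+e(e+1)(2-2g),$$
which is (1).

The first term of (1) is a product of consecutive integers, so it is nonnegative. Also $b-e=e(d-1)$, $\ b-e-1\ge e(d-2)$ and $e+1\le2e$. Hence (1) gives $(d-1)(d-2)\le4g$. By (C), the curve $C$ is plane. ∎

The next lemma does not involve the congruence. We write $\check\Pi$ for the plane of lines of a plane $\Pi$.

**Lemma 6.** *Let $C\subset\Pi$ be a smooth plane curve of degree $d\ge3$, and let $W\subset\check\Pi$ be an integral curve of degree $m$. Suppose there is a nonconstant morphism $\varphi:W\to C$ with $\varphi(\ell)\in\ell$ for every $\ell\in W$. Then $m=d=3$.*

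*Proof:* The geometric genus of $W$ is at least $\binom{d-1}2$ by Hurwitz's formula, and at most $\binom{m-1}2$. So $m\ge d$. Put $k=m-3$.

Let $\Pi$ be the space of lines in $V=\mathbf C^3$. By adjunction, identify $H^0(\omega_C)$ with the forms of degree $d-3$ on $\Pi$, and $H^0(\omega_W)$ with the forms of degree $k$ on $\check\Pi$. A vector $x\in V$ is a linear form on $\check\Pi$, vanishing on the lines through $[x]$. Define
$$F(p,x)=\operatorname{Tr}(x^k)(p),\qquad p,x\in V.$$
This is a polynomial of bidegree $(d-3,k)$. It is nonzero by (D), because the powers $x^k$ span the forms of degree $k$.

Let $[p]$ be a general point of $C$. The value of a trace at $[p]$ is the sum of the values at the points of $\varphi^{-1}[p]$. These points are lines through $[p]$, so the linear form $p$ vanishes at them. Therefore
$$F(p,x+\lambda p)=F(p,x)\qquad\text{for all }x\in V,\ \lambda\in\mathbf C.\tag{2}$$
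Differentiating in $\lambda$, we see that $\sum p_i\,\partial F/\partial x_i$ vanishes for $[p]\in C$. Its degree in $p$ is $d-2<d$, so it vanishes identically. Consequently (2) holds for *every* $p\in V$.

Taking $p=x+y$ and $\lambda=-1$ gives
$$F(x+y,x)=F(x+y,-y),$$
and the right side vanishes to order at least $k$ at $y=0$. So the form $F(\,\cdot\,,x)$, of degree $d-3$, has multiplicity at least $k$ at $[x]$. As $F\neq0$, we get $k\le d-3$. Hence $m=d$. The multiplicity is then at least the degree, so *the zero set of $F(\,\cdot\,,x)$ is a union of lines through $[x]$.*

Suppose $d\ge4$. The genus bounds above are now equalities, so $W$ is smooth of the same genus $g\ge3$ as $C$. By Hurwitz's formula, $\varphi$ is an isomorphism. For $p\in C$ write $\ell_p=\varphi^{-1}(p)$. The trace is now a sum with one term, so for $p\in C$ and $x\in\Pi$,
$$F(p,x)=0\iff x\in\ell_p .$$
Choose $p\in C$ which is not a flex. Then $\ell_p$ meets $C$ at some $q\ne p$. Take $x\in\ell_p$ different from $p$ and $q$. The form $F(\,\cdot\,,x)$ vanishes at $p$, hence along the line $\overline{xp}$, hence at $q$. Thus $x\in\ell_q$, and $\ell_q=\overline{xq}=\ell_p$. Applying $\varphi$ gives $q=p$, a contradiction. ∎

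*Proof of Theorem 2:* By Lemmas 3, 4 and 5, we may assume that $C$ is a smooth curve in a plane $\Pi$, that $b=de$, and that (1) holds.

If $d=2$, then (1) reads $(a-e)(a-e-1)+e(e-1)=0$. Both terms are nonnegative, so $e=1$, $b=2$, and $a=1$ or $2$.

Let $d\ge3$. The ruled surface $X_0=\pi^{-1}(\check\Pi)$ has degree $d$ over $\check\Pi$, so it is not contained in $Z$. The curve $Z\cap X_0$ has degree $e\ge1$ on the rulings, so one of its components dominates $C$. Furthermore
$$t\cdot Z\cdot X_0=ed+(a-b)=a.$$
The image of that component is thus an integral curve $W\subset Y\cap\check\Pi$, of degree at most $a$, on which $\varphi$ is nonconstant. Lemma 6 gives $d=3$ and $a\ge3$. Now $g=1$ and $b=3e$, so (1) becomes
$$(a-e)(a-e-1)=2e(2-e).$$
Hence $e=1$ or $2$, and in both cases the only root with $a\ge3$ is $a=3$.

Finally, when $e=1$ the prime divisor $Z$ cuts a hyperplane on every fibre of $\rho$, so $Y$ is a scroll. ∎

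## §3. Construction of the examples.

In case (i) the curve is cut out by quadrics, so each line of $Y$ meets it in a scheme of length exactly two. Then $\ell\mapsto\ell\cap C$ is a morphism inverse to $\gamma$, and $Y\cong C^{(2)}$ is smooth.

Examples of the cases (iii) and (iv) are given in [Go] and [A-G] for $n=3$, and in [A-B-T] for all $n$. The following lemma reduces their existence to plane geometry.

**Lemma 7.** *Let $C\subset\Pi\subset\mathbf P^n$ be a smooth conic or plane cubic. Let $W\subset\check\Pi$ be a smooth curve of degree $a\ge2g$, with a morphism $\varphi:W\to C$ of degree $e\ge1$ such that $\varphi(\ell)\in\ell$. Then there is a smooth congruence with fundamental curve $C$, cones of degree $e$, and bidegree $(a,de)$.*

*Proof:* Keep the notations $X$, $X_0$, and let $L$ be a line section of $C$. The graph $\tilde W\subset X_0$ of $\varphi$ is a smooth divisor in a system $|et+\rho^*D|$, where $a=de+\deg D$.

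A linear projection of $\mathbf P^n$ onto $\Pi$ gives $X=\mathbf P(E\oplus\mathcal O_C(L)^{n-2})$ and $X_0=\mathbf P(E)$, as spaces of quotients, with $E=\Omega_\Pi(2)|_C$ and tautological class $t$. So the equation of $\tilde W$ extends to a section $F_0$ of $\mathcal O_X(et+\rho^*D)$. Also $X_0$ is the zero locus of $n-2$ sections $y_i$ of $\mathcal O_X(t-\rho^*L)$.

The system $|eL+D|$ has degree $a\ge2g$, so it has no base points. Hence $F_0$ and the sections $u\,y_i^e$, for $u\in H^0(\mathcal O_C(eL+D))$, span a linear system with base locus $\tilde W$. Let $Z$ be a general member. It is smooth off $\tilde W$ by Bertini's theorem, and along $\tilde W$ because $Z\cap X_0=\tilde W$ is smooth. It is connected because its fibres over $C$ are.

Every fibre of $\pi|_Z$ has length at most one. Indeed, over $\ell\not\subset\Pi$ it embeds in $\ell\cap\Pi$, and over $\ell\subset\Pi$ it lies in the graph $\tilde W$. So $\pi$ embeds $Z$ in $G$. The invariants of the image are computed as in Lemma 4. ∎

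**Bidegree $(1,2)$.** Let $C$ be a conic and $W$ the pencil of lines through one of its points. Let $\varphi(\ell)$ be the residual point of $\ell\cap C$.

**Bidegree $(2,2)$.** Let $C$ be a conic and $W$ its dual. Let $\varphi(\ell)$ be the point of tangency.

**Bidegree $(3,3)$.** Let $C$ be a smooth cubic and $A\not\sim L$ a divisor of degree $3$. Consider triples $\xi\in H^0(\mathcal O_C(A))^3$ with $\sum p_i\,\xi_i(p)=0$ on $C$. They form a vector space of dimension at least $9-6=3$.

If the entries of $\xi\ne0$ are linearly dependent, all the lines $\xi(p)$ pass through one point $q$. Then $\xi(p)=c(p)\,p\wedge q$, where $c$ is a rational section of $\mathcal O_C(A-L)$ whose only possible pole is a simple one at $q$. Since $A\not\sim L$, we have $q\in C$, and $q$ determines $c$ up to a scalar. So these triples form a set of dimension at most $2$.

A general $\xi$ is therefore a basis of $H^0(\mathcal O_C(A))$, and embeds $C$ as a cubic $W\subset\check\Pi$. Take $\varphi=\xi^{-1}$.

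**Bidegree $(3,6)$.** Let $C$ be a smooth cubic with a flex as origin, and let $\tau$ be a point of order two. Let $W$ be the classical Cayleyan curve, formed by the lines joining $p$ and $p+\tau$.

The map $p\mapsto p\wedge(p+\tau)$ pulls $\mathcal O(1)$ back to a bundle of degree $6$. It factors through $C/\langle\tau\rangle$, where it is injective because no line contains four points of $C$. So $W$ is a cubic of geometric genus one, hence smooth and isomorphic to $C/\langle\tau\rangle$. The third point of intersection, $-2p-\tau$, defines a morphism $\varphi:W\to C$ of degree $2$.
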